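\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\pb}{\partial^l Q}
\newcommand{\Gin}{\Gamma_{in}}
\newcommand{\Gout}{\Gamma_{out}}
\newcommand{\pf}{\noindent{\bf \textit{Proof:}} }
\newcommand{\step}[1]{\medskip\noindent\textsl{#1}}

\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{lema}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[defi]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of strong comparison]{A Short Proof of the Strong Comparison Principle for Nonlocal Parabolic Problems with Dominating Gradient Terms.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the strong comparison principles of Barles and Topp for nonlocal Hamilton-Jacobi equations whose solutions may lose the Dirichlet condition. Coercive and Bellman Hamiltonians are treated together. One explicit barrier replaces the H\"older estimates and time regularization of the coercive case, and the censored equations and blow-up of the Bellman case. A single doubling of variables then concludes. The proof also shows that, in the Bellman case, no assumption on how the drifts split the boundary is needed when the order of the operator is at least $1/2$.
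\end{abstract}

\maketitle

\section{Introduction.}

Let $\Omega\subset\R^n$ be a bounded smooth domain and $Q=\Omega\times(0,+\infty)$. The subject of this note is the comparison of viscosity sub and supersolutions of
\begin{equation}\tag{CP}\label{CP}
\left\{\begin{array}{rll}
\partial_t u-\I u+H(x,t,u,Du)&=0&\mbox{in } Q,\\
u&=\varphi&\mbox{in } \Omega^c\times(0,+\infty),\\
u(\cdot,0)&=u_0&\mbox{in } \bar\Omega.
\end{array}\right.
\end{equation}
Here $H$ is continuous, $u_0\in C(\bar\Omega)$ and $\varphi\in C_b(\Omega^c\times[0,+\infty))$. Given $\alpha\in(0,2)$ and a bounded measurable $K\ge0$, the nonlocal term is
\[
\I u(x,t)=\int_{\R^n}\big[u(x+z,t)-u(x,t)-Du(x,t)\cdot\chi(z)\big]\,\nu(dz),
\quad \nu(dz)=\frac{K(z)\,dz}{|z|^{n+\alpha}},
\]
where $\chi(z)=z\mathbf 1_{\{|z|<1\}}$ if $\alpha\ge1$, and $\chi=0$ if $\alpha<1$.

When the diffusion dominates $H$, the boundary data are attained~\cite{BCI}. Barles and Topp~\cite{BT} study two regimes in which it does not: coercive Hamiltonians growing like $|Du|^m$ with $m>\alpha$, and Bellman Hamiltonians with $\alpha<1$. Their main results, Theorems 3.2 and 3.3 in the arXiv version, are strong comparison principles for the generalized Dirichlet condition in these two regimes.

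The strategy for such results comes from local equations. Soner~\cite{Soner} shifted the usual penalization so as to keep one of the two test points away from the boundary. This requires a \textsl{cone condition}: boundary values of the subsolution must be approached nontangentially. Barles and Perthame~\cite{BP} redefined subsolutions on the boundary to remove artificial values. The cone condition is studied for second-order equations in~\cite{Kat,BR}, and~\cite{BC} gives an account of the first-order theory. For nonlocal equations, the stationary Bellman problem was solved by Topp~\cite{Topp}; see~\cite{Ghilli} for Neumann conditions.

Much of the work in~\cite{BT} goes into the cone condition. In the coercive case, the subsolution is regularized in time and the H\"older estimate of~\cite{BKLT} is applied on each time slice. In the Bellman case, following~\cite{Topp}, one passes to a censored equation, blows it up at the boundary and solves the limiting transport equation. Supersolutions need a separate version of this argument, and a logarithmic barrier carries the viscosity inequalities to the boundary. Finally, in each case, a linearized equation is derived for the difference of the two functions.

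We keep Soner's strategy, but need none of these steps. With $d$ the distance to the boundary, the cone condition follows in all cases by maximizing $u-\phi$, where
\[
\phi(x,t)=F\Big(\frac{|x-x_1|}{d(x)}\Big)+F\Big(\frac{|t-t_1|}{d(x)^\theta}\Big)-d(x)^\gamma
\]
and $F$ is a smooth increasing step. The first two terms confine the maximum point to a nontangential region, and their gradients are almost parallel to the outward normal. So they cannot cancel the gradient of the last term, which has size $d^{\gamma-1}$. The nonlocal term costs only about $d^{-\alpha}$, so the maximum point cannot lie close to the boundary. In the doubling of variables we then evaluate $\I$ directly on the sub and supersolution, and the whole nonlocal estimate is one application of Fatou's lemma.

Powers of $d$ are familiar correctors in this subject~\cite{CDLP,BKLT,Topp}, but we do not know of an earlier use of the barrier above. The direct evaluation of $\I$ at contact points is well known~\cite{BI,CS}. The treatment of the data in Section~\ref{bcsection} is a shortened form of the penalizations in~\cite{BCI,Topp,BT}, and we compare $\mu u$ with $v$ in the superlinear case as~\cite{BT} does. No result from these papers is used in the proofs.

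\medskip
\noindent
{\bf Organization of the Paper:} Section~\ref{defsection} recalls the notion of solution, and Section~\ref{mainsection} states the hypotheses and the theorems. Section~\ref{bcsection} deals with the data and Section~\ref{conesection} with the cone condition. The theorems are proved in Section~\ref{proofsection}, and Section~\ref{uniqsection} records their consequence for solutions.

\section{Basic Notation and Notion of Solution.}\label{defsection}

We write $X=(x,t)$, $Y=(y,s)$ and $\pb=\partial\Omega\times(0,+\infty)$. The symbol $D$ denotes derivatives in $x$. The signed distance $d$ to $\partial\Omega$ is positive in $\Omega$, is $1$-Lipschitz, and is smooth near $\partial\Omega$. For a function $w$ and $p\in\R^n$, set
\[
\Delta w(z)=\Delta w(X,p;z)=w(x+z,t)-w(x,t)-p\cdot\chi(z).
\]

Sub and supersolutions are assumed bounded on bounded time intervals. The letter $R$ stands for a bound on the times under consideration, and on $|u|$, $|v|$, $|\varphi|$ at those times. Constants $c,C>0$ never depend on the parameters $\lambda$ and $\epsilon$ used below.

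Let $u$ be upper semicontinuous (usc) on $\bar Q$. Its usc extension $u^\varphi$ equals $u$ for $x\in\Omega$, $\varphi$ for $x\notin\bar\Omega$, and $\max\{u,\varphi\}$ for $x\in\partial\Omega$. For a lower semicontinuous $v$, we define $v_\varphi$ in the same way with a minimum. A point $X\in\bar Q$ is \textsl{free} for $u$ if
\[
u(X)>\varphi(X)\ \mbox{ in case } x\in\partial\Omega,\qquad\mbox{and}\qquad u(X)>u_0(x)\ \mbox{ in case } t=0 .
\]
In particular, all points of $Q$ are free. The definition of~\cite{BT} then reads as follows.

\begin{defi}\label{defsol}
A usc function $u$ is a subsolution of~\eqref{CP} if, whenever $\phi$ is smooth and a free point $X$ maximizes $u^\varphi-\phi$ over $\{Y:|y-x|<\delta,\ |s-t|<\delta,\ s\ge0\}$, we have, with $p=D\phi(X)$,
\[
\partial_t\phi(X)+H(X,u(X),p)\le\int_{B_\delta}\Delta\phi\,d\nu+\int_{B_\delta^c}\Delta u^\varphi\,d\nu .
\]
A function $v$ is a supersolution if $-v$ is a subsolution of the \textsl{reflected problem}, whose data are $-\varphi$, $-u_0$ and $\check H(X,r,p)=-H(X,-r,-p)$. A solution is a function whose upper and lower semicontinuous envelopes are, respectively, a sub and a supersolution.
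\end{defi}

Put $\sigma=\alpha$ if $\alpha\ne1$. If $\alpha=1$, let $\sigma$ be any number in $(1,2)$.

\begin{lema}\label{eval}
Let $u$ be a subsolution. Let a free point $X$ be a local maximum of $u^\varphi-\phi$, with $\phi$ smooth near $X$, and put $p=D\phi(X)$.

\noindent{\bf (i)} The function $\Delta u^\varphi=\Delta u^\varphi(X,p;\cdot)$ is $\nu$-integrable, and
\[
\partial_t\phi(X)+H(X,u(X),p)\le\int_{\R^n}\Delta u^\varphi\,d\nu .
\]

\noindent{\bf (ii)} Let $0<\rho\le1$. Suppose that $X$ maximizes $u^\varphi-\phi$ over $B_\rho(x)\times\{t\}$, and that $\rho|D\phi|+\rho^2|D^2\phi|\le A$ on this set. Then
\[
\int_{\R^n}(\Delta u^\varphi)^+\,d\nu\le C\rho^{-\sigma},
\]
where $C$ depends only on $A$, $R$, $\sigma$ and $\nu$.
\end{lema}

\pf (i) Near $z=0$ we have $\Delta u^\varphi\le\Delta\phi$, so $(\Delta u^\varphi)^+$ is integrable. Let $\delta\to0$ in Definition~\ref{defsol}. By monotone convergence, the right-hand side tends to $\int\Delta u^\varphi d\nu\in[-\infty,+\infty)$, and the inequality itself excludes $-\infty$.

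(ii) Use Taylor's formula for $|z|<\rho$, and $|u^\varphi|\le R$ elsewhere. If $\alpha<1$, this gives $\Delta u^\varphi\le C\min\{|z|/\rho,1\}$. If $\alpha\ge1$, it gives $\Delta u^\varphi\le C\min\{|z|^2/\rho^2,|z|/\rho\}$ in $B_1$, where $\nu(dz)\le C|z|^{-n-\sigma}dz$, and $\Delta u^\varphi\le2R$ outside $B_1$. In both cases, integrate and substitute $z=\rho z'$.
\qed

\section{Assumptions and Main Results.}\label{mainsection}

\subsection{Coercive Hamiltonian.}
Here
\begin{equation}\tag{A0}\label{A0}
H(X,r,p)=H_0(x,r,p)-f(X),
\end{equation}
with $H_0$ continuous and $f$ bounded and uniformly continuous. Each inequality below is required for every $R>0$, with a constant $C_R\ge0$ or a modulus of continuity $\omega_R$, and for all $x,y\in\bar\Omega$, $|r|\le R$, $p\in\R^n$, $|q|\le1$ and $0<\mu<1$. We say that $H$ has \textsl{coercive form} in either of the following situations.

\medskip\noindent
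$\bullet$ \textsl{Sublinear case:} for some $m\in(\alpha,1]$ and $C_0>0$,
\begin{gather}
H_0(x,r,p)\ge C_0|p|^m-C_R,\tag{A1}\label{A1}\\
H_0(y,r,p)-H_0(x,r,p+q)\le\omega_R\big(|x-y|(1+|p|)+|q|\big).\tag{A2-a}\label{A2a}
\end{gather}

\noindent
$\bullet$ \textsl{Superlinear case:} for some $m>\max\{1,\alpha\}$ and $a_0>0$,
\begin{gather}
H_0(x,r,p)-\mu H_0(x,r/\mu,p/\mu)\le(1-\mu)\big(C_R-(m-1)a_0|p|^m\big),\tag{A1-b}\label{A1b}\\
H_0(y,r,p)-H_0(x,r,p+q)\le\omega_R(|x-y|+|q|)\,(1+|p|^m).\tag{A2-b}\label{A2b}
\end{gather}

\begin{remark}
Condition~\eqref{A1} also holds in the superlinear case. Indeed, \eqref{A1b} at $(\mu r,\mu p)$, with $\mu=1/|p|$ when $|p|>1$, shows that $H_0(x,r,p)\ge-C(1+|p|)$. Then~\eqref{A1b} at $(r/2,p/2)$, with $\mu=1/2$, gives $H_0(x,r,p)\ge(m-1)a_0|p/2|^m-C(1+|p|)$.
\end{remark}

\subsection{Bellman Hamiltonian.}
We say that $H$ has \textsl{Bellman form} if
\[
H(X,r,p)=\sup_{\beta\in\mathcal B}\{\lambda_\beta(X)r-b_\beta(X)\cdot p-f_\beta(X)\},
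\]
where $\mathcal B$ is a compact metric space, the coefficients are bounded and continuous on $\bar Q\times\mathcal B$, and $b_\beta$ is Lipschitz in $X$ uniformly in $\beta$. Let
\begin{align*}
\Gin&=\{X\in\pb:\ b_\beta(X)\cdot Dd(x)>0\mbox{ for all }\beta\},\\
\Gout&=\{X\in\pb:\ b_\beta(X)\cdot Dd(x)\le0\mbox{ for all }\beta\}.
\end{align*}
Two further conditions appear in this case:
\begin{gather}
\Gin\mbox{ and }\Gout\mbox{ are unions of connected components of }\pb,\tag{$\Sigma$}\label{Sigma}\\
K\mbox{ is bounded below by a positive constant near the origin.}\tag{UE}\label{UE}
\end{gather}

The function $G(X,p)=\sup_\beta\{-b_\beta(X)\cdot p\}$ is positively $1$-homogeneous in $p$. For some $L>0$, and for $|r|,t,s\le R$, we have
\begin{equation}\label{G}
\begin{aligned}
|H(X,r,p)-G(X,p)|&\le C_R,\\
|G(X,p)-G(Y,p')|&\le L(|X-Y||p|+|p-p'|),\\
|H(X,r,p)-H(Y,r,p')|&\le L(|X-Y||p|+|p-p'|)+\omega_R(|X-Y|).
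\end{aligned}
\end{equation}
Moreover, as subsets of $\pb$,
\begin{equation}\label{GammaG}
\Gin=\{G(X,Dd(x))<0\},\qquad\Gout=\{G(X,-Dd(x))\le0\}.
\end{equation}

\subsection{Structural Assumptions and Main Results.}
In both cases we assume
\begin{equation}\tag{H0}\label{H0}
u_0=\varphi(\cdot,0)\quad\mbox{on }\partial\Omega,
\end{equation}
and that for each $R>0$ there is $\Lambda_R\ge0$ such that, for $t\le R$ and $-R\le r'\le r\le R$,
\begin{equation}\tag{H1}\label{H1}
H(X,r,p)-H(X,r',p)\ge-\Lambda_R(r-r').
\end{equation}

In the coercive case we put $\Gin=\Gout=\emptyset$. In both cases we then define
\[
\tilde u(X)=\limsup_{Q\ni Y\to X}u(Y)\ \mbox{ on }\pb\setminus\Gout,\qquad
\tilde v(X)=\liminf_{Q\ni Y\to X}v(Y)\ \mbox{ on }\Gin,
\]
and $\tilde u=u$, $\tilde v=v$ at all other points of $\bar Q$.

\begin{teo}\label{teoC}{\bf (Coercive Case)}
Let $H$ have coercive form, and assume~\eqref{H0} and~\eqref{H1}. If $u$ is a subsolution and $v$ a supersolution of~\eqref{CP}, then $\tilde u\le v$ in $\bar Q$. In particular, $u\le v$ in $Q\cup(\bar\Omega\times\{0\})$.
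\end{teo}

\begin{teo}\label{teoB}{\bf (Bellman Case)}
Let $\alpha<1$, let $H$ have Bellman form, and assume~\eqref{UE}, \eqref{H0} and~\eqref{H1}. Suppose that~\eqref{Sigma} holds or that $\alpha\ge1/2$. If $u$ is a subsolution and $v$ a supersolution of~\eqref{CP}, then $\tilde u\le\tilde v$ in $\bar Q$. In particular, $u\le v$ in $Q\cup(\bar\Omega\times\{0\})$.
\end{teo}

These statements contain Theorems 3.2 and 3.3 of~\cite{BT}. Our~\eqref{A2b} and~\eqref{H1} follow from the conditions of the same name there, the hypothesis (H2) of~\cite{BT} is not needed, and the alternative $\alpha\ge1/2$ is an addition.

\begin{remark}\label{reflect}
The Bellman form will be used only through the homogeneity of $G$, \eqref{G} and~\eqref{GammaG}. From now on, the \textsl{Bellman case} covers every $H$ with these properties that satisfies the other hypotheses of Theorem~\ref{teoB}. This class is stable under reflection. Indeed, $\check H$ has the same properties with $\check G(X,p)=-G(X,-p)$, for which~\eqref{GammaG} gives
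\[
\check\Gamma_{in}=\pb\setminus\Gout,\qquad\check\Gamma_{out}=\pb\setminus\Gin .
\]
Thus reflection preserves~\eqref{Sigma} and exchanges the definitions of $\tilde u$ and $\tilde v$.
\end{remark}

In the rest of the paper, the hypotheses of one of the two theorems are in force. We set $m=1$ in the Bellman case. If $\alpha=1$, we choose $\sigma$ close to $1$. Then $\alpha\le\sigma<m$ in all cases.

\section{Initial and Boundary Condition.}\label{bcsection}

\begin{lema}\label{initial}
If $u$ is a subsolution and $v$ a supersolution, then $u(\cdot,0)\le u_0\le v(\cdot,0)$ in $\bar\Omega$.
\end{lema}

\pf We use no property of $H$ except continuity, so by reflection it suffices to treat $u$. Suppose that $u(X_0)>u_0(x_0)$, where $X_0=(x_0,0)$. By~\eqref{H0}, there is $\delta\in(0,1)$ such that $\varphi$ and $u_0$ are less than $u(X_0)$ wherever they are defined in $\Nb=\bar B_\delta(x_0)\times[0,\delta]$.

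Let $\bar X$ maximize $u^\varphi-\phi$ over $\Nb$, where $\phi=8R\delta^{-2}|x-x_0|^2+\lambda t$. Since $u^\varphi(\bar X)\ge u(X_0)$, the point $\bar X$ lies in $\bar Q$ and is free. Since $\phi(\bar X)\le2R$, we have $|\bar x-x_0|\le\delta/2$, and $\bar t<\delta$ for large $\lambda$. The space derivatives of $\phi$ do not depend on $\lambda$. Hence Lemma~\ref{eval} with $\rho=\delta/2$ gives $\lambda\le C$, which is false for large $\lambda$.
\qed

\begin{lema}\label{lateral}
Let $u$ be a subsolution, and let $X_0\in\pb$ satisfy $u(X_0)>\varphi(X_0)$. Then $X_0\in\Gin$ and $\tilde u(X_0)=u(X_0)$. In particular, there is no such point in the coercive case.
\end{lema}

\pf Choose $\kappa>0$ and a small closed ball $\Nb\subset\R^{n+1}$, of center $X_0$ and radius $2\delta$, such that $\varphi\le u(X_0)-\kappa$ on $\Nb\setminus Q$. Let $\bar X$ maximize $u-\phi$ over $\Nb\cap\bar Q$, where
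\[
\phi(X)=\lambda d(x)+\lambda^{2a}|X-X_0|^2,\qquad a=\min\{\alpha,1/2\}.
\]
Then $0\le\phi(\bar X)\le u(\bar X)-u(X_0)$. As $\lambda\to\infty$, this gives first $\bar X\to X_0$ and then, since $u$ is usc, $\phi(\bar X)\to0$. Thus
\begin{equation}\label{lat1}
u(\bar X)\ge u(X_0),\qquad\lambda d(\bar x)\to0,\qquad\lambda^a|\bar X-X_0|\to0 .
\end{equation}
So $\bar X$ is free, $\partial_t\phi(\bar X)=o(\lambda^a)$, and $p:=D\phi(\bar X)=\lambda Dd(\bar x)+o(\lambda^a)$.

Let $\rho=\kappa/\lambda$. On the ball $|X-\bar X|<\rho$ we have $\phi\ge\lambda d\ge-\kappa$. At its points outside $Q$, therefore, $\varphi-\phi\le u(X_0)\le(u-\phi)(\bar X)$. Hence $\bar X$ maximizes $u^\varphi-\phi$ on this ball, where also $|D\phi|+|D^2\phi|\le C\lambda$. Since $a\le\sigma$, Lemma~\ref{eval} yields
\begin{equation}\label{lat2}
H(\bar X,u(\bar X),p)+\int_{\R^n}(\Delta u^\varphi)^-\,d\nu\le C\lambda^\sigma .
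\end{equation}
In the coercive case this contradicts~\eqref{A1}, because $|p|\ge\lambda/2$ and $m>\sigma$.

In the Bellman case, $\sigma=\alpha<1$ and $\Delta u^\varphi\le-\kappa$ on the set $E=\{z\in B_\delta:\bar x+z\notin\bar\Omega\}$. By the exterior ball property, $E\cap B_{3h}$ contains a ball of radius $h$ for every small $h>0$ with $h\ge d(\bar x)$. So~\eqref{UE} gives $\nu(E)\ge ch^{-\alpha}$ for these $h$. As the integral in~\eqref{lat2} is finite, we must have $d(\bar x)>0$. Thus $\bar X\in Q$, and~\eqref{lat1} gives $\tilde u(X_0)=u(X_0)$.

Now take $h=d(\bar x)$. By~\eqref{G}, \eqref{lat2} and~\eqref{lat1},
\begin{equation}\label{lat3}
\lambda^{1-\alpha}G(\bar X,Dd(\bar x))\le C-c\,(\lambda d(\bar x))^{-\alpha}\longrightarrow-\infty .
\end{equation}
The function $X\mapsto G(X,Dd(x))$ is Lipschitz near $X_0$ and nonnegative on $\pb\setminus\Gin$. Suppose that $X_0\notin\Gin$. Under~\eqref{Sigma}, no boundary point near $X_0$ lies in $\Gin$, so $G(\bar X,Dd(\bar x))\ge-Cd(\bar x)\ge-C/\lambda$. If $\alpha\ge1/2$, we use instead $G(\bar X,Dd(\bar x))\ge-C|\bar X-X_0|\ge-C\lambda^{-1/2}$. Either bound contradicts~\eqref{lat3}.
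\qed

\begin{cor}\label{tilde}
If $u$ is a subsolution and $v$ a supersolution, then so are $\tilde u$ and $\tilde v$, respectively. Moreover, $\tilde u\le\varphi$ on $\pb\setminus\Gin$ and $\tilde v\ge\varphi$ on $\Gout$.
\end{cor}

\pf Near any point of the relatively open set $\pb\setminus\Gout$, the function $\tilde u$ is the usc envelope of $u|_Q$. At the other points $\tilde u=u$, and $\tilde u\le u$ everywhere. Hence $\tilde u$ is usc. By Lemma~\ref{lateral}, $\tilde u$ and $u$ have the same $\varphi$-extension and the same free points, and $\tilde u\le\varphi$ on $\pb\setminus\Gin$. The claims on $\tilde v$ are trivial in the coercive case, and follow from Remark~\ref{reflect} in the Bellman case.
\qed

\section{The Cone Condition.}\label{conesection}

Let $\theta=1$ in the Bellman case and $\theta=\alpha/2$ in the coercive case. Fix $\gamma\in(0,1)$ such that $m(1-\gamma)>\sigma$.

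\begin{prop}\label{cone}
Let $u$ be a subsolution and $X_0\in\pb\setminus\Gout$. For every small $\epsilon>0$ there is $X_\epsilon\in Q$ such that
\[
d(x_\epsilon)\ge\epsilon,\quad|x_\epsilon-x_0|\le C\epsilon,\quad|t_\epsilon-t_0|\le C\epsilon^\theta,\quad u(X_\epsilon)\ge\tilde u(X_0)-C\epsilon^\gamma .
\]
\end{prop}

\pf In the coercive case let $N=2$. In the Bellman case, \eqref{GammaG} gives $c_0>0$ such that $G(X,-Dd(x))\ge c_0$ near $X_0$, and we let $N=2(1+L)/c_0$. Fix a smooth nondecreasing function $F$ with $F=0$ on $[0,N]$ and $F=2R+1$ on $[N+1,+\infty)$.

Choose $X_1\in Q$ with $|X_1-X_0|\le\epsilon$ and $u(X_1)\ge\tilde u(X_0)-\epsilon^\gamma$. No constant below depends on $X_1$. On the set $S=\{0<d(x)\le2\epsilon,\ |t-t_0|\le t_0/2\}$, consider
\[
\phi=F(\xi)+F(\tau)-d^\gamma,\qquad\xi=\frac{|x-x_1|}{d(x)},\quad\tau=\frac{|t-t_1|}{d(x)^\theta}.
\]
Since $F'$ is supported in $[N,N+1]$, the function $\phi$ is smooth and
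\begin{equation}\label{scale}
d\,|D\phi|+d^2|D^2\phi|+d^\theta|\partial_t\phi|\le C\quad\mbox{on }S .
\end{equation}

The set $\{X\in S:u(X)-\phi(X)\ge u(X_1)\}$ contains $X_1$. On this set $F(\xi)+F(\tau)\le2R+(2\epsilon)^\gamma<2R+1$, so that $\xi,\tau\le N+1$. In particular $d(x_1)\le(N+2)d(x)$ there, and the set is a compact subset of $Q$. Therefore $u-\phi$ attains its maximum over $S$ at a point $X_\epsilon$ of this set. The bounds $\xi,\tau\le N+1$ and $u(X_\epsilon)\ge u(X_1)-(2\epsilon)^\gamma$ give the last three inequalities of the statement.

Suppose that the first one fails, and write $d=d(x_\epsilon)<\epsilon$. Then $X_\epsilon$ is interior to $S$, and $S$ contains $B_{d/2}(x_\epsilon)\times\{t_\epsilon\}$. By~\eqref{scale} and Lemma~\ref{eval} with $\rho=d/2$,
\begin{equation}\label{cone1}
\partial_t\phi+H(X_\epsilon,u(X_\epsilon),D\phi)\le Cd^{-\sigma}\quad\mbox{at }X_\epsilon .
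\end{equation}
At this point, differentiation gives $D\phi=-\lambda Dd+q$, where
\[
\lambda=\frac{\xi F'(\xi)+\theta\tau F'(\tau)}{d}+\gamma d^{\gamma-1},\qquad|q|=\frac{F'(\xi)}{d},\qquad|\partial_t\phi|=\frac{F'(\tau)}{d^\theta}.
\]
Because $F'$ is nonnegative and vanishes on $[0,N]$, we get $\lambda\ge\gamma d^{\gamma-1}$ and $|q|\le\lambda/N$. When $\theta=1$ we also get $|\partial_t\phi|\le\lambda/N$.

By~\eqref{A1} and~\eqref{scale}, or by~\eqref{G}, the left-hand side of~\eqref{cone1} is thus at least
\begin{align*}
&C_0(\lambda/2)^m-Cd^{-\alpha/2}&&\mbox{in the coercive case,}\\
&c_0\lambda-(1+L)\lambda/N-C=c_0\lambda/2-C&&\mbox{in the Bellman case.}
\end{align*}
In both cases $\lambda^m\le Cd^{-\sigma}$, and so $d^{-m(1-\gamma)}\le Cd^{-\sigma}$. Since $m(1-\gamma)>\sigma$ and $d<\epsilon$, this is impossible for small $\epsilon$.
\qed

\section{Proof of the Comparison Results.}\label{proofsection}

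\noindent{\bf \textit{Proof of Theorems~\ref{teoC} and~\ref{teoB}:}}
By Corollary~\ref{tilde} we may assume that $u=\tilde u$ and $v=\tilde v$. Suppose that $u>v$ at some point of $\bar\Omega\times[0,T)$. Let $R\ge T$ bound $|u|$, $|v|$, $|\varphi|$ up to time $T$, and put $\Lambda=\Lambda_R$.

\step{Step 1. A contact point.}
In the superlinear case, let $\mu<1$ be close to $1$ and $C_*=R+C_R+\|f\|_\infty$, with $C_R$ from~\eqref{A1b}. Otherwise, let $\mu=1$ and $C_*=R$. Set
\[
k=(\Lambda+1)T,\qquad\eta=\max_{\bar\Omega\times[0,T]}(T-t)^k(\mu u-v),\qquad g(t)=\frac{\eta}{(T-t)^k}.
\]
As $\mu\to1$, the number $\eta$ stays above a positive constant. We can therefore fix $\mu$ so that, for $0\le t<T$,
\begin{equation}\label{g}
\mu u-v\le g,\qquad g>(1-\mu)C_*,\qquad g'\ge(\Lambda+1)g,
\end{equation}
with equality in the first inequality at some point $X_0$. Since $g>(1-\mu)R$, we have $u(X_0)>v(X_0)$. So $t_0>0$ by Lemma~\ref{initial}.

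If $X_0\in Q$, put $X_\epsilon=X_0$. If $X_0\in\pb$, we may assume that
\begin{equation}\label{below}
v(X_0)<\varphi(X_0).
\end{equation}
Indeed, otherwise $u(X_0)>\varphi(X_0)$, so by Lemma~\ref{lateral} we are in the Bellman case and $\mu=1$. We then pass to the reflected problem and the pair $(-v,-u)$, which preserves~\eqref{g} and gives~\eqref{below}. By~\eqref{below} and Corollary~\ref{tilde}, $X_0\notin\Gout$, and we take $X_\epsilon$ from Proposition~\ref{cone}. In both situations, let $Z_\epsilon=X_\epsilon-X_0$.

\step{Step 2. Doubling of variables.}
Let $\Nb\subset\R^n\times(0,T)$ be a closed ball of center $X_0$ and small radius $2\delta<1$. If $X_0\in Q$, we take $\Nb\subset Q$. If $X_0\in\pb$, then~\eqref{below} and upper semicontinuity allow us to assume that $\mu u-\varphi<g$ on $\Nb\cap\pb$. In both situations,
\begin{equation}\label{local}
\mu u-v_\varphi\le g\ \mbox{ on }\Nb\cap\bar Q,\quad\mbox{with equality at }X_0 .
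\end{equation}
Let $(\bar X,\bar Y)$ be a maximum point over $(\Nb\cap\bar Q)\times\Nb$ of
\[
\Phi(X,Y)=\mu u(X)-v_\varphi(Y)-g(s)-|Y-X_0|^2-\epsilon^{-2}|X-Y-Z_\epsilon|^2 .
\]
We have $\Phi(\bar X,\bar Y)\ge\Phi(X_\epsilon,X_0)\ge-C\epsilon^\gamma$, so $\bar X-\bar Y\to0$ as $\epsilon\to0$. By~\eqref{local} and semicontinuity, the first three terms of $\Phi(\bar X,\bar Y)$ then add up to at most $o(1)$. Hence
\begin{equation}\label{limits}
\bar X,\bar Y\to X_0,\qquad\bar X-\bar Y=Z_\epsilon+o(\epsilon),\qquad\mu u(\bar X)-v_\varphi(\bar Y)\to g(t_0).
\end{equation}
By semicontinuity again, $v_\varphi(\bar Y)\to v(X_0)$.

We claim that, for small $\epsilon$, $\bar X\in Q$ and $\bar Y$ is a free point of $\bar Q$ for $-v$. This is clear if $X_0\in Q$. If $X_0\in\pb$, the claim on $\bar Y$ follows from~\eqref{below} and the continuity of $\varphi$. Next, for $|y-x_0|\le2\delta$, the smoothness of $d$, Proposition~\ref{cone} and~\eqref{limits} give
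\[
d(y+\bar x-\bar y)-d(y)\ge d(x_\epsilon)-d(x_0)-C\delta\epsilon-o(\epsilon)\ge(1-C\delta-o(1))\,\epsilon,
\]
with $C$ independent of $\delta$. Having chosen $\delta$ with $C\delta<1$, we obtain
\begin{equation}\label{order}
d(\bar x+z)>d(\bar y+z)\quad\mbox{for }|z|\le\delta .
\end{equation}
Taking $z=0$ gives $\bar X\in Q$.

Write $(p,p_0)=2\epsilon^{-2}(\bar X-\bar Y-Z_\epsilon)\in\R^n\times\R$ and $q=-2(\bar y-x_0)$. By~\eqref{limits}, $p=o(1/\epsilon)$ and $q\to0$. Apply Lemma~\ref{eval}(i) to $u$ at $\bar X$, multiplied by $\mu$, and to $-v$ at $\bar Y$. When the two inequalities are added, $p_0$ cancels, and we get
\begin{equation}\label{main}
g'(\bar s)+2(\bar s-t_0)\le\int_{\R^n}j_\epsilon\,d\nu+\mathcal H,
\end{equation}
where
\begin{align*}
j_\epsilon(z)&=W(z)-W(0)+q\cdot\chi(z),\\
W(z)&=\mu u^\varphi(\bar x+z,\bar t)-v_\varphi(\bar y+z,\bar s),\\
\mathcal H&=H(\bar Y,v(\bar Y),p+q)-\mu H(\bar X,u(\bar X),p/\mu).
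\end{align*}

\step{Step 3. The nonlocal term.}
We claim that, for small $\epsilon$,
\[
W(z)-W(0)\le|z|^2-q\cdot z\quad\mbox{for a.e. }z\in B_\delta .
\]
If $\bar x+z\in\Omega$, this is the inequality $\Phi(\bar X+(z,0),\bar Y+(z,0))\le\Phi(\bar X,\bar Y)$. If $\bar x+z\notin\bar\Omega$, then $X_0\in\pb$, and $\bar y+z\notin\bar\Omega$ by~\eqref{order}. The continuity of $\varphi$ then gives $W(z)\le(1-\mu)R+o(1)$ uniformly in $z\in B_\delta$, whereas $W(0)\to g(t_0)>(1-\mu)R$ and $q\to0$. This proves the claim.

Thus, a.e. in $B_\delta$, we have $j_\epsilon\le|z|^2$ if $\alpha\ge1$ and $j_\epsilon\le|z|^2+|z|$ if $\alpha<1$. Outside $B_\delta$ we have $j_\epsilon\le C$. So the functions $j_\epsilon$ have a common $\nu$-integrable upper bound. Whenever $x_0+z\notin\partial\Omega$, semicontinuity, \eqref{limits} and~\eqref{g} give
\[
\limsup_{\epsilon\to0}j_\epsilon(z)\le(\mu u^\varphi-v_\varphi)(x_0+z,t_0)-g(t_0)\le0 .
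\]
By Fatou's lemma, $\limsup_{\epsilon\to0}\int j_\epsilon\,d\nu\le0$.

\step{Step 4. The Hamiltonian.}
Let $r=\mu u(\bar X)$, so that $r-v(\bar Y)\to g(t_0)>0$. By~\eqref{H1},
\[
\mathcal H\le\Lambda g(t_0)+o(1)+\mathcal H',\qquad\mathcal H'=H(\bar Y,r,p+q)-\mu H(\bar X,r/\mu,p/\mu).
\]
We have $|\bar x-\bar y|=O(\epsilon)$, and therefore $|\bar x-\bar y||p|\to0$. In the sublinear case, \eqref{A0} and~\eqref{A2a} give $\mathcal H'\le o(1)$. In the Bellman case $\theta=1$, so that $|\bar X-\bar Y||p|\to0$ as well, and~\eqref{G} gives $\mathcal H'\le o(1)$. In the superlinear case, add and subtract $H_0(\bar x,r,p)$. By~\eqref{A0}, \eqref{A2b} and~\eqref{A1b},
\[
\mathcal H'\le o(1)(1+|p|^m)+(1-\mu)\big(C_R+\|f\|_\infty-(m-1)a_0|p|^m\big).
\]
As $\mu<1$ is fixed, the coefficient of $|p|^m$ is negative for small $\epsilon$. In every case, then, $\mathcal H'\le(1-\mu)C_*+o(1)$.

Letting $\epsilon\to0$ in~\eqref{main}, we find $g'(t_0)\le\Lambda g(t_0)+(1-\mu)C_*$. This contradicts the last two inequalities of~\eqref{g}.
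\qed

\section{Uniqueness and Continuity.}\label{uniqsection}

\begin{cor}
Under the hypotheses of Theorem~\ref{teoC} or~\ref{teoB}, any two solutions of~\eqref{CP} coincide in $Q$, and every solution agrees in $Q$ with a solution that belongs to $C(\bar Q)$.
\end{cor}

\pf The first claim is immediate from the theorems. For the second, let $u\ge v$ be the two semicontinuous envelopes of a solution. Then $\tilde u\ge\tilde v$ by definition, and $\tilde u\le\tilde v$ by comparison. So $\tilde u=\tilde v$ is continuous on $\bar Q$, and it is a solution by Corollary~\ref{tilde}.
\qed

\medskip
The application of Perron's method and the study of the large time behavior, which follow the comparison theorems in~\cite[Section 7]{BT}, are not revisited here.

\end{document}
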